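\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\def\d{\partial}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{Bi-Hamiltonian structures of KdV type\\ and quadratic Lie algebras}
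\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Reversing the Dirac reduction of current algebras, we describe all compatible
pairs formed by a first-order and a second- or third-order local homogeneous
Hamiltonian operator, in any number of components. They correspond bijectively
to quadratic Lie algebras with some additional linear data. For regular pairs
the Lie algebra is reductive and the classification is explicit. We attach a
root system to every semisimple bi-Hamiltonian structure of KdV type and
determine exactly which ones occur: the irreducible components are $A_1$, $A_2$
in order two and $A_1$, $A_2$, $B_2$ in order three. The central invariants are
given by the lengths of the roots, so none of these structures is Miura-trivial.
\end{abstract}

\section{Introduction}

A bi-Hamiltonian structure is often assembled from three mutually compatible
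operators, as Olver and Rosenau noticed \cite{OR}. The model is
\[
P=\d_x,\qquad Q=2u\d_x+u_x,\qquad R_3=\d_x^3,
\]
which leads to the KdV or to the Camassa--Holm hierarchy according to whether
$R_3$ is added to $Q$ or to $P$.

More generally, let $P$, $Q$, $R_n$ be mutually compatible local Hamiltonian
operators in $m$ components, homogeneous in the sense of \cite{DN}, of orders
$1$, $1$ and $n\in\{2,3\}$. We write $g$, $h$, $\ell$ for their leading
coefficients and always assume $\det\ell\neq0$. Lorenzoni, Savoldi and Vitolo
\cite{LSV} called the pencils $Q+\epsilon^{n-1}R_n-\lambda P$
\emph{bi-Hamiltonian structures of KdV type}. Their main theorems list the
compatible pairs $(P,R_n)$ for $m=2$. From this list they extracted the trios,
and they showed that three new examples are not Miura-trivial.

For larger $m$ most of the literature assumes that $R_n$ has constant
coefficients. Compatibility is then governed by Novikov and Frobenius algebras
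\cite{BN,SS,BKM,LV1} or by cyclic Frobenius algebras \cite{LV2}. The last paper
also contains a partial computer classification for $n=2$, $m=4$. For an
arbitrary $R_3$ the strongest result is due to Lorenzoni, Opanasenko and Vitolo
\cite{LOV}. They allow $P$ to be weakly nonlocal, find a structure formula for
$g$, and reduce compatibility to algebraic equations. Some related equations
are solved for $m\le3$ in \cite{LLOV}. We know of no general solution, and of
no classification for non-constant $R_2$.

In this paper we treat the local problem for every $m$ and every $R_2$, $R_3$.
We work over $\CC$, near generic points, and up to analytic continuation.

\begin{definition}
A \emph{Lie datum} of order $n$ consists of a Lie algebra $\fg$ of dimension
$nm$ with a non-degenerate invariant symmetric form $\langle\,,\rangle$, an
isotropic subspace $W$ of dimension $m$, and a skew-symmetric derivation $D$.
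The operator $L_u=D+\ad_u$ must be injective on $W$ for generic $u\in W$, and
\begin{itemize}
\item if $n=2$, then $L_u$ has rank $m$ for generic $u\in W$;
\item if $n=3$, then $\fg$ carries an orthogonal $\mathbb Z_2$-grading
$\fk\oplus\fp$, with even part $\fk$ of dimension $m$, such that
$W\subset\fp$ and $L_u$ exchanges $\fk$ and $\fp$.
\end{itemize}
Data are \emph{equivalent} if they are related by isomorphisms and by shifts
$D\mapsto D+\ad_w$, $w\in W$.
\end{definition}

\begin{theorem}\label{th1}
Fix a Lie datum and a generic function $u(x)\in W$. Every function
$\xi(x)\in W^*$ has a unique lift $\hat\xi(x)\in\fg$ with
$\langle\hat\xi,\cdot\rangle|_W=\xi$ and $(\d_x+L_u)\hat\xi\in W$. The formula
\begin{equation}\label{red}
(P+R_n)\,\xi=-(\d_x+L_u)\,\hat\xi
\end{equation}
defines a compatible pair of homogeneous Hamiltonian operators of orders $1$
and $n$. This is a bijection between Lie data up to equivalence and compatible
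pairs $(P,R_n)$ up to point transformations. The matrix $g$ may be degenerate.
\end{theorem}

Formula \eqref{red} is a Dirac reduction of a current algebra. That such
reductions are Hamiltonian is a familiar principle of Drinfeld--Sokolov theory
\cite{DS,Di,DKV}. The new point is that \emph{every} pair is such a reduction,
of a uniquely determined Lie algebra. The analogous role of quadratic Lie
algebras for operators of orders $1$ and $0$ is classical \cite{DN}.

Call a pair \emph{regular} if $\det g\ne0$ and every eigenvalue $\nu$ of
$g\ell^{-1}$ is simple and satisfies $g(\dd\nu,\dd\nu)\neq0$. To describe these
pairs, let $\fs$ be a semisimple Lie algebra of rank $r$, with root system
$\Delta$ and a non-degenerate invariant symmetric form $B$. If $n=2$, put
$\fq=\fs$. If $n=3$, let $\fk$ and $\fq$ be the $+1$ and $-1$ eigenspaces of
the Chevalley involution. In both cases
\[
\dim\fq=m+r,\qquad\text{where } m=|\Delta|/(n-1).
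\]
An affine subspace $\cU=U_0+W\subset\fq$ of dimension $m$ is \emph{admissible}
if $W$ is coisotropic in $\fq$ and $\cU$ contains a regular semisimple element
that commutes with no non-zero vector of $W$. The first condition is equivalent
to $\operatorname{rank}B|_W\le m-r$.

\begin{theorem}\label{th2}
Regular pairs $(P,R_n)$ up to point transformations correspond bijectively to
triples $(\fs,B,\cU)$ with $\cU$ admissible, up to isomorphisms preserving
$\fq$. At $U\in\cU$ the operator $R_n$ is given by \eqref{normal} below with
\[
\omega(w,w')=B([U,w],w')\quad(n=2),\qquad \psi(w)=[U,w]\in\fk\quad(n=3).
\]
The flat metric of $P$ is
\begin{equation}\label{metric}
g^{-1}=B(\dd U,\dd U)-B(\dd H,\dd H),
\end{equation}
where $H$ is a conjugate of $U$ in a fixed Cartan subalgebra. Every $(\fs,B)$
occurs.
\end{theorem}

Trios are much more rigid. As in \cite{LSV}, a trio is \emph{semisimple} if
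$\det g\ne0$ and the eigenvalues $\lambda^1,\dots,\lambda^m$ of $hg^{-1}$ are
functionally independent.

\begin{theorem}\label{th3}
In a semisimple trio the pair $(Q-\lambda P,R_n)$ is regular for all but
finitely many $\lambda$. The simple ideals of its Lie algebra form a ramified
covering of the $\lambda$-line, all of whose components are rational curves.
Label each component by the type of its ideals and by its degree. The labels
that occur are exactly
\begin{align*}
n=2:&\quad (A_1,d)\ \ (d\ge1),\quad (A_2,1);\\
n=3:&\quad (A_1,d)\ \ (d\ge1),\quad (A_2,1),\quad(A_2,2),\quad(B_2,1),
\end{align*}
and they occur in all combinations.
\end{theorem}

For example, in the three-component case left open in \cite{LSV} the root
system is $3A_1$ or $A_2$, and both occur with non-constant $R_3$.

\begin{theorem}\label{th4}
For a semisimple trio the central invariants of
$Q+\epsilon^{n-1}R_n-\lambda P$ are the non-zero algebraic functions
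\[
s_i(\lambda^i)=\frac{1}{4(\alpha_i,\alpha_i)}\bigg|_{\lambda=\lambda^i}.
\]
Here $\pm\alpha_i$ are the roots of the pair $(Q-\lambda P,R_n)$ whose values
tend to zero as $\lambda\to\lambda^i$, and $(\,,)$ is dual to its form $B$.
Hence no semisimple bi-Hamiltonian structure of KdV type is Miura-trivial.
\end{theorem}

We do not consider nonlocal operators. Also, Theorem~\ref{th3} determines the
possible types of semisimple trios, but it is not a list of normal forms within
each type.

Section 2 collects preliminaries. Theorems \ref{th1} and \ref{th2} are proved
in Section 3. The restrictions in Theorem \ref{th3} are proved in Section 4, and
the examples of Section 5 realize all the labels. Theorem \ref{th4} is proved
in the Appendix.

\section{Homogeneous operators and their compatibility}

\subsection{First-order operators and semisimple pencils}

For skew-adjoint operators $A$, $A'$ put
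\[
J(A,A')=\sum_{\rm cyc}\int\xi_1\cdot(\delta_{A'\xi_3}A)\,\xi_2\,dx .
\]
Here $\delta_v$ is the derivative along a variation $v(x)$ of $u(x)$, and the
$\xi_i(x)$ are arbitrary covectors, at least one of them compactly supported.
The operator $A$ is Hamiltonian if and only if $J(A,A)=0$ \cite[Ch.~7]{O}. The
Schouten bracket is $[A,A']=J(A,A')+J(A',A)$.

A homogeneous first-order operator $g^{ij}\d_x+\Gamma^{ij}_ku^k_x$ is
skew-adjoint when $g$ is symmetric and
$\d_kg^{ij}=\Gamma^{ij}_k+\Gamma^{ji}_k$. For a semisimple pencil the
\emph{canonical coordinates} $\lambda^i$ diagonalize both metrics \cite{F}:
\begin{equation}\label{canon}
g^{ij}=f^i\delta^{ij},\qquad h^{ij}=\lambda^if^i\delta^{ij}.
\end{equation}

\subsection{Operators of order two and three}

We use the normal forms of Doyle, Pot\"emin and Balandin \cite{Do,Po,BP}; see
also \cite{FPV}. There are coordinates $u$ in a vector space $W$, unique up to
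affine transformations, in which
\begin{equation}\label{normal}
R_2=\d_x\,\omega^{-1}\d_x,\qquad
R_3=\d_x\,\psi^{-1}\d_x\,(\psi^{T})^{-1}\d_x .
\end{equation}
Here $\omega(u)\colon W\to W^*$ is skew-symmetric and invertible, while
$\psi(u)\colon W\to\fk$ is an isomorphism onto a vector space with a constant
non-degenerate symmetric form. Thus $\ell^{-1}=\omega$ or
$\ell^{-1}=\psi^T\psi$. The map $\psi$ is unique up to a constant isometry,
because $O\d_xO^T=\d_x$ forces $O$ to be orthogonal and constant.

\begin{lemma}\label{first}
Let $E=g\d_x+\Gamma_ku^k_x$ be skew-adjoint with $[E,R_n]=0$.
\begin{enumerate}
\item[(a)] $E=\d_x\circ Z+Z^T\d_x$ for some $Z(u)\colon W^*\to W$, unique up to
a constant skew-symmetric matrix.
\item[(b)] If $g=0$, then $E=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Take $\xi_1,\xi_2$ constant. Since $R_n$ begins and ends with $\d_x$, only
one term of $[E,R_n]$ survives, and
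\[
\int(\d_l\Gamma^{ij}_k-\d_k\Gamma^{ij}_l)\,u^k_x\,(R_n\xi_3)^l\,dx=0 .
\]
So $R_n$ annihilates the covector
$(\d_l\Gamma^{ij}_k-\d_k\Gamma^{ij}_l)u^k_x$. The coefficient of $\d_x^{n+1}u$
shows that $\Gamma^{ij}_k=\d_kZ^{ij}$. We choose the constants of integration so
that $Z+Z^T=g$.

(b) Take $u$ constant and put $e^{ijl}=\Gamma^{ij}_k\ell^{kl}$. After a Fourier
transform the equation $[E,R_n]=0$ reads
\[
e^{ijl}p_3^{n+1}+e^{jli}p_1^{n+1}+e^{lij}p_2^{n+1}=0
\qquad\text{for } p_1+p_2+p_3=0 .
\]
The three powers are linearly independent on this plane, so $e=0$.
\end{proof}

For Hamiltonian $E$ with $\det g\ne0$ and $n=3$, part (a) is contained in the
results of \cite{LOV}.

\section{Compatible pairs $P$, $R_n$ in $m$ components}

\subsection{The reduced operator}

We first forget the Lie bracket. Let $\fg$ be a vector space with a form, a
subspace $W$ and, for $n=3$, a decomposition as in the Definition. Let $L=L_u$
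be any holomorphic family of skew-symmetric operators that are injective on $W$
and have rank $m$ ($n=2$) or exchange $\fk$ and $\fp$ ($n=3$). We do not assume
that $L_u$ is affine in $u$.

Choose an isotropic complement of $W$ in $\fg$ ($n=2$) or in $\fp$ ($n=3$), and
identify it with $W^*$. Then
\[
\fh:=\ker L=\{\xi-Z\xi:\ \xi\in W^*\}
\]
for some $Z\colon W^*\to W$. For $y\in W$, $\xi\in W^*$, $\chi\in\fk$,
skew-symmetry gives
\begin{equation}\label{L}
\begin{aligned}
n=2:&\quad L(y+\xi)=(1+Z^T)\,\omega\,(y+Z\xi),\\
n=3:&\quad L(y+\xi+\chi)=\psi(y+Z\xi)-(1+Z^T)\,\psi^T\chi,
\end{aligned}
\end{equation}
with $\omega$ skew-symmetric and $\omega,\psi$ invertible. Conversely, any such
$(\omega,Z)$ or $(\psi,Z)$ defines a family $L$. A change of the complement adds
an arbitrary constant skew-symmetric matrix to $Z$.

The condition $(\d_x+L)\hat\xi\in W$ has the unique solution
\begin{equation}\label{lift}
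\begin{aligned}
n=2:&\quad\hat\xi=\xi+y, && y=-\omega^{-1}\xi_x-Z\xi,\\
n=3:&\quad\hat\xi=\xi+\chi+y, && \chi=(\psi^T)^{-1}\xi_x,\quad
y=-\psi^{-1}\chi_x-Z\xi .
\end{aligned}
\end{equation}
In both cases $(\d_x+L)\hat\xi=y_x-Z^T\xi_x$. Hence the right-hand side of
\eqref{red} is $\Pi\xi$, where
\begin{equation}\label{Pi}
\Pi=P+R_n,\qquad P=\d_x\circ Z+Z^T\d_x,\qquad g=Z+Z^T,
\end{equation}
and $R_n$ is given by \eqref{normal}. We also read off from \eqref{L} that
\begin{gather}
\fg=W+LW+\dots+L^{n-1}W,\label{gen}\\
\langle\xi-Z\xi,\eta-Z\eta\rangle=-g(\xi,\eta),\label{kernel}\\
\det(t-L)=t^m\det\big(t^{n-1}-(-1)^ng\ell^{-1}\big).\label{char}
\end{gather}
For \eqref{char}, note that $L$ acts on its image as $g\omega$ if $n=2$, and
that $L^2|_\fk=-\psi g\psi^T$ if $n=3$.

The next lemma is the key step. It produces the structure constants of $\fg$ as
a primitive of the density of the Jacobi identity.

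\begin{lemma}\label{key}
The operator $\Pi$ is Hamiltonian if and only if there is a constant
alternating trilinear form $\Theta$ on $\fg$ such that
\begin{gather}
\langle(\d_wL)a,b\rangle=\Theta(w,a,b),\label{T1}\\
\Theta(La,b,c)+\Theta(a,Lb,c)+\Theta(a,b,Lc)=0\label{T2}
\end{gather}
for all $u$, all $w\in W$ and all $a,b,c\in\fg$. Such a form is unique.
\end{lemma}
\begin{proof}
Put $v_i=(\d_x+L)\hat\xi_i=-\Pi\xi_i\in W$. We have
\[
\int\xi_1\cdot\Pi\xi_2\,dx=-\int\langle\hat\xi_1,(\d_x+L)\hat\xi_2\rangle\,dx .
\]
When $u$ varies, the variations of the lifts lie in $W^\perp$. They do not
contribute, because $\d_x+L$ is skew-adjoint and $v_1,v_2\in W$. Therefore
\[
J(\Pi,\Pi)=-\int\varrho\,dx,\qquad
\varrho=\sum_{\rm cyc}\langle(\d_{v_3}L)\hat\xi_1,\hat\xi_2\rangle .
\]
On the other hand, every constant alternating form satisfies
\begin{equation}\label{prim}
\d_x\Theta(\hat\xi_1,\hat\xi_2,\hat\xi_3)
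=\sum_{\rm cyc}\Theta(v_3,\hat\xi_1,\hat\xi_2)
-\sum_{\rm cyc}\Theta(L\hat\xi_3,\hat\xi_1,\hat\xi_2).
\end{equation}
So \eqref{T1} and \eqref{T2} make $\varrho$ a total derivative.

Conversely, suppose $J(\Pi,\Pi)=0$. Integration by parts gives
$\varrho=\d_x\sigma$ for a differential expression $\sigma$ that is trilinear
in the $\xi_i$. It is unique, and hence alternating. By \eqref{lift}, the
passage from $\xi_i,\d_x\xi_i,\d_x^2\xi_i,\dots$ to
$\hat\xi_i,v_i,\d_xv_i,\dots$ is triangular and invertible. We use the latter,
together with $u,u_x,\dots$, as independent jet coordinates.

In these coordinates $\d_x\hat\xi_i=v_i-L_u\hat\xi_i$, and $\varrho$ contains
no derivatives of $u$ or $v_i$. If $\sigma$ depended on $\d_x^ku$ or on
$\d_x^kv_i$, with $k\ge0$ maximal, then $\d_x\sigma$ would depend on the next
derivative. Hence $\sigma=\Theta(\hat\xi_1,\hat\xi_2,\hat\xi_3)$ with $\Theta$
constant. Comparing $\varrho$ with \eqref{prim}, the terms containing $v_3$ give
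\eqref{T1} and the terms free of the $v_i$ give \eqref{T2}.

Finally, the kernel of the difference of two solutions contains $W$ and is
$L$-invariant. By \eqref{gen} it is all of $\fg$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
For a Lie datum the form $\Theta(a,b,c)=\langle[a,b],c\rangle$ satisfies
\eqref{T1} and \eqref{T2}, so $P+R_n$ is Hamiltonian. The terms $J(P,P)$,
$[P,R_n]$, $J(R_n,R_n)$ have the distinct degrees $2$, $n+1$, $2n$. Hence they
vanish separately.

Now let $(P,R_n)$ be a compatible pair. Formula \eqref{normal} and Lemma
\ref{first}(a) provide $\omega$ or $\psi$, and $Z$. Define $L$ by \eqref{L} on
$\fg=W\oplus W^*$ or on $\fg=\fk\oplus W\oplus W^*$. Lemma \ref{key} provides
$\Theta$, and we define a skew-symmetric product by
$\langle[a,b],c\rangle=\Theta(a,b,c)$. By \eqref{T1}, $L_u=D+\ad_u$ with $D$
constant. By \eqref{T2} every $L_u$ is a derivation of the product. Hence so
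are $D$ and all $\ad_w$, $w\in W$.

The subspace of those $a$ for which $\ad_a$ is a derivation thus contains $W$.
It is $L$-invariant, since $\ad_{La}=[L,\ad_a]$. By \eqref{gen} it equals
$\fg$. This is the Jacobi identity.

If $n=3$, let $\iota$ be $+1$ on $\fk$ and $-1$ on $\fp$. It anticommutes with
$L$, so $\iota^*\Theta$ also solves \eqref{T1} and \eqref{T2}. By uniqueness
$\iota$ is an automorphism. We have obtained a Lie datum, and by \eqref{Pi} it
gives back $(P,R_n)$.

The pair determines $u$ up to affine maps, $\psi$ up to a constant isometry,
and $Z$ up to a change of the complement $W^*$. It therefore determines the
family $L$ up to isomorphisms and shifts of $u$. Since $L$ determines $\Theta$,
the datum is unique up to equivalence.
\end{proof}

\subsection{Regular pairs}

\begin{proof}[Proof of Theorem \ref{th2}]
Take the Lie datum of a regular pair, and a generic $u$. The kernel $\fh$ of
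the derivation $L$ is a subalgebra, and $\fh\cap W^\perp=0$. The rank of $L_u$
is locally constant, so $\langle(\d_wL)\fh,\fh\rangle=0$ for all $w\in W$. This
says that $[\fh,\fh]\subset W^\perp$. Hence $\fh$ is abelian.

By \eqref{char} and regularity, $\fg=\fh\oplus\bigoplus_\alpha\CC e_\alpha$,
where $\alpha$ runs over $(n-1)m$ simple non-zero eigenvalues of $L$. Normalize
$\langle e_\alpha,e_{-\alpha}\rangle=1$ and put
$h_\alpha=[e_\alpha,e_{-\alpha}]\in\fh$. First-order perturbation theory gives
\[
\d_w\alpha=\langle[w,e_\alpha],e_{-\alpha}\rangle=\langle w,h_\alpha\rangle .
\]
By \eqref{kernel} and regularity,
\begin{equation}\label{length}
\langle h_\alpha,h_\alpha\rangle=-g(\dd\alpha,\dd\alpha)\neq0 .
\end{equation}
The subalgebra $\fh$ preserves each eigenline, so invariance of the form gives
$[h_\alpha,e_{\pm\alpha}]=\pm\langle h_\alpha,h_\alpha\rangle e_{\pm\alpha}$.
Thus $e_\alpha,h_\alpha,e_{-\alpha}$ span a copy of $\mathfrak{sl}_2$.

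The radical $\fz$ of $\fg$ is stable under the derivation $L$ and contains no
$e_\alpha$. Hence $\fz\subset\fh$. Then
$[\fz,e_\alpha]\subset\fz\cap\CC e_\alpha=0$, so $\fz$ is central. Therefore
$\fg=\fs\oplus\fz$ is an orthogonal sum with $\fs$ semisimple. As $D\fz=0$, we
have $D=\ad_{U_0}$ for a unique $U_0\in\fs$.

It follows that $L_u=\ad_U$, where $U$ is the sum of $U_0$ and the
$\fs$-component of $u$. The element $U$ is regular semisimple, with centralizer
$\ft=\fh\cap\fs$. In particular $|\Delta|=(n-1)m$ and $\dim\fz=m-r$. If $n=3$,
the grading involution is $-1$ on $\ft$, so it is a Chevalley involution of
$\fs$, and $U\in\fq$.

Since $L$ is injective on $W$, the space $W$ projects injectively to $\fq$. We
identify it with its image. The original subspace is then the graph of a map
$\zeta\colon W\to\fz$, and isotropy means
$B(w,w)=-\langle\zeta w,\zeta w\rangle$. So $B|_W$ has rank at most $m-r$, and
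$\cU=U_0+W$ is admissible. Moreover $\zeta$ identifies $\fz$ with $W/W^\perp$
equipped with $-B$, where $W^\perp$ is now taken in $\fq$. Hence
$(\fs,B,\cU)$ determines the datum.

Conversely, given an admissible $\cU$, define $\fz$ and $\zeta$ in this way and
put $D=\ad_{U_0}$. This is a Lie datum. Its kernel $\fh=\ft\oplus\fz$ is
non-degenerate, so $\det g\ne0$. The orthogonal projection $W\to\fh$ is
bijective, so $U\mapsto H$ is a submersion. Hence the roots take distinct values
at generic points. By \eqref{length},
$g(\dd\alpha,\dd\alpha)=-(\alpha,\alpha)\neq0$, and the pair is regular.

The formulas for $\omega$ and $\psi$ follow from \eqref{L}. By \eqref{kernel},
$-g^{-1}(w,w)$ is the square of the projection of $w$ to $\ft\oplus\fz$, which
gives \eqref{metric}.

Finally, let $(\fs,B)$ be arbitrary and choose a Cartan subalgebra
$\ft\subset\fq$. Its orthogonal complement in $\fq$ has dimension $m\ge r$, so
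$\ft$ embeds into it anti-isometrically. Let $W\subset\fq$ be the orthogonal
complement of the graph of this embedding. Then $W$ is coisotropic and
$W\cap\ft=0$. So $U_0+W$ is admissible for every regular $U_0\in\ft$.
\end{proof}

\section{Compatible trios $P$, $Q$, $R_n$ in $m$ components}

In this section the trio is semisimple, $u$ is generic and
$g_\lambda=h-\lambda g$.

\begin{lemma}\label{reg}
The pair $(Q-\lambda P,R_n)$ is regular for all but finitely many $\lambda$.
\end{lemma}
\begin{proof}
The plane curve $\det(\nu-g_\lambda\ell^{-1})=0$ has degree $m$ and meets the
line $\nu=0$ at the $m$ distinct points $\lambda=\lambda^i$. By B\'ezout's
theorem these intersections are transversal, and every irreducible component
passes through one of them. In particular the curve is reduced, so the
eigenvalues $\nu$ are simple for generic $\lambda$.

The equation is monic in $\nu$, so no component is a line $\lambda={\rm const}$.
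Near the $i$-th point the curve is therefore a graph
\begin{equation}\label{Lambda}
\lambda=\Lambda(\nu,u)=\lambda^i+\gamma\nu^k+O(\nu^{k+1}),
\qquad k\ge1,\quad\gamma\ne0 .
\end{equation}
By \eqref{canon}, with $\dd$ denoting the differential in $u$,
\[
g_\lambda(\dd\Lambda,\dd\Lambda)
=\sum_j(\lambda^j-\Lambda)f^j\Big(\frac{\d\Lambda}{\d\lambda^j}\Big)^2
=-\gamma f^i\nu^k+O(\nu^{k+1}).
\]
At fixed $\lambda$ we have $\dd\nu=-\dd\Lambda/\Lambda_\nu$. Hence
\begin{equation}\label{grad}
g_\lambda(\dd\nu,\dd\nu)=-\frac{f^i}{k^2\gamma}\,\nu^{2-k}\,(1+O(\nu)).
\end{equation}
So this rational function does not vanish identically on any component.
\end{proof}

Build the Lie data of all the pairs $(Q-\lambda P,R_n)$ on one vector space,
using $Z=Z_Q-\lambda Z_P$. Then $L_u$ is polynomial in $\lambda$. The form
$\Theta$ is rational in $\lambda$, being the unique solution of a linear
system. We obtain a Lie algebra over $\CC(\lambda)$, which is reductive by
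Lemma \ref{reg} and Theorem \ref{th2}.

Each of its simple ideals is absolutely simple over its centroid. The centroid
is the function field of a compact Riemann surface $\Sigma$ with a map
$\lambda\colon\Sigma\to\mathbb P^1$ of some degree $d$. We call $\Sigma$ a
\emph{block} and denote the ideal by $\fs_\Sigma$. The blocks are the
components of the covering in Theorem \ref{th3}, and they do not depend on $u$.

\begin{lemma}\label{count}
Let a block of degree $d$ have root system $\Delta$ of rank $r$, with basic
invariants of degrees $k_1,\dots,k_r$. Put $M=|\Delta|/(n-1)$. Then $\Sigma$ is
rational and
\begin{equation}\label{ineq}
dM+1\le\sum_{j=1}^r\Big(\Big\lfloor\frac{dk_j}{n-1}\Big\rfloor+1\Big).
\end{equation}
\end{lemma}
\begin{proof}
Let $U_\Sigma(u)$ be the component of $U$ in $\fs_\Sigma$. By \eqref{char}, the
values $\alpha(U_\Sigma)$ are locally bounded over finite $\lambda$ and are
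$O(|\lambda|^{1/(n-1)})$ at infinity. So
\[
\disc U_\Sigma:=\prod_{\alpha\in\Delta}\alpha(U_\Sigma)
\]
is a holomorphic section of the line bundle $\lambda^*\mathcal O(M)$, of degree
$dM$.

The product of the norms of these sections over all blocks is
$\pm\det(g_\lambda\ell^{-1})$. Thus the canonical coordinates are distributed
among the blocks, and the zeros $z_1,\dots,z_{dM}$ of $\disc U_\Sigma$ lie over
those of $\Sigma$. These zeros move independently. By Abel's theorem
$\sum_iz_i^*\eta=0$ for every holomorphic differential $\eta$, so $\eta=0$.
Hence $\Sigma$ is rational, and the multiples of the sections
$\disc U_\Sigma(u)$ are Zariski dense in the space $\CC^{dM+1}$ of all sections.

Choose basic invariants $I_1,\dots,I_r$ on whose span the diagram automorphisms
act linearly. Choose a Galois cover $\tilde\Sigma\to\Sigma$, of degree $e$, that
splits $\fs_\Sigma$. Its group acts on this span through diagram automorphisms,
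independently of $u$. Let $\cL$ be the space of equivariant $r$-tuples of
meromorphic functions on $\tilde\Sigma$ that are regular over finite $\lambda$
and whose $j$-th entry is $O(|\lambda|^{k_j/(n-1)})$. The tuple
$I(u)=(I_j(U_\Sigma(u)))_j$ lies in $\cL$.

Write $\cL=\bigoplus_k\cL_k$ according to the degrees $k_j$. Suppose an element
of $\cL_k$ vanishes at a fixed generic point to order greater than $dk/(n-1)$.
By equivariance it does so at all $e$ conjugate points. Its entries have at
most $edk/(n-1)$ poles, so they are zero. Hence $\dim\cL$ is at most the
right-hand side of \eqref{ineq}.

The discriminant is a weighted homogeneous polynomial map $\cL\to\CC^{dM+1}$,
and we have seen that its image is dense. So $dM+1\le\dim\cL$.
\end{proof}

Let $\mathsf h$ be the Coxeter number. Since $|\Delta|=r\mathsf h$ and
$\sum k_j=|\Delta|/2+r$, inequality \eqref{ineq} implies
\[
d\,r(\mathsf h-2)\le2(n-1)(r-1).
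\]
Apart from $A_1$, this leaves $(A_2,1)$ for $n=2$. For $n=3$ it leaves
$(A_2,1)$, $(A_2,2)$, $(B_2,1)$, $(A_3,1)$ and $(A_4,1)$. In the last case
\eqref{ineq} reads $11\le10$, so that case is impossible.

In all the remaining cases \eqref{ineq} is an equality. The map
$\cL\to\CC^{dM+1}$ is then generically finite, which has the following
consequence.
\begin{itemize}
\item[$(*)$] Up to weighted scaling, $I(u)$ is a generic point of $\cL$, and
locally it depends only on the canonical coordinates of its own block.
\end{itemize}
To finish the proof of the restrictions in Theorem \ref{th3} we use a parity
argument.

\begin{lemma}\label{A3}
For $n=3$ there is no block of type $(A_3,1)$.
\end{lemma}
\begin{proof}
Suppose that $\Sigma_0$ is such a block. A change of basis in the span of $P$
and $Q$ reparametrizes $\lambda$ and multiplies all roots by a common factor.
So we may assume that the finitely many special values of $\lambda$ below are
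finite.

\emph{Step 1: a graph with even degrees.} The operator
$A_\lambda=L^2|_\fk=-\psi g_\lambda\psi^T$ is symmetric and linear in
$\lambda$, with eigenvalues $\alpha^2$. It preserves the orthogonal
decomposition $\fk\otimes\CC(\lambda)=\bigoplus\fk_\Sigma$ into blocks. For
$\kappa\in\CC$, call a non-degenerate subspace of
$\fk\otimes\CC((\lambda-\kappa))$ \emph{odd} if its Gram determinant has odd
order. This does not depend on the basis. The image of an orthogonal projector
that is regular at $\kappa$ is not odd.

For an eigenvalue $\mu$ of $A_\kappa$, let $\fk^{\kappa,\mu}$ be the spectral
subspace of $A_\lambda$ for the eigenvalues that tend to $\mu$ as
$\lambda\to\kappa$. It is the orthogonal sum of its parts
$\fk_\Sigma^{\kappa,\mu}$ in the blocks. Form a bipartite graph by joining
$\Sigma$ to $(\kappa,\mu)$ when $\fk_\Sigma^{\kappa,\mu}$ is odd.

The spectral projector onto $\fk^{\kappa,\mu}$ is regular at $\kappa$, so
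$(\kappa,\mu)$ has even degree. For the same reason, edges occur only at poles
of the projectors onto the $\fk_\Sigma$. These poles are finite in number and
independent of $u$. The Gram determinant of $\fk_\Sigma$ is a rational
function, whose orders sum to zero, so $\Sigma$ has even degree too. Hence every
edge lies on a simple cycle. Near a generic $u$ the graph is constant, and the
$\mu$ that occur in it are non-zero holomorphic functions of $u$.

\emph{Step 2: there is an edge at $\Sigma_0$.} Let $\rho_1,\dots,\rho_4$ be the
eigenvalues of $U_{\Sigma_0}\in\mathfrak{sl}_4$, and let $I_2,I_3,I_4$ be their
elementary symmetric functions. The diagram automorphism changes only the sign
of $I_3$. The spaces $\cL_2,\cL_3,\cL_4$ have dimensions $2,2,3$. By $(*)$,
after a shift of $\lambda$ and up to scaling, $I_2$, $I_3/\sqrt\lambda$ and
$I_4$ are generic polynomials of degrees $1$, $1$ and $2$. So at $\lambda=0$
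\[
(\rho_1,\rho_2,\rho_3,\rho_4)=(\theta,-\theta,\eta,-\eta),
\]
with $\theta/\eta$ generic. The monodromy $\tau$ around $0$ sends $\rho_i$ to
$-\rho_{\bar\imath}$, where $i\mapsto\bar\imath$ is the permutation $(12)(34)$.

Over Puiseux series we may take $U_{\Sigma_0}$ diagonal and
$\fk_{\Sigma_0}=\mathfrak{so}_4$. The vectors $k_{ij}=E_{ij}-E_{ji}$ are
eigenvectors of $A_\lambda$ with eigenvalues $(\rho_i-\rho_j)^2$. They are
orthogonal and have a common square $c$. Thus
$\tau k_{ij}=\varepsilon_{ij}k_{\bar\imath\bar\jmath}$ with
$\varepsilon_{ij}=\varepsilon_{ji}$. The relations $[k_{ij},k_{jl}]=k_{il}$, for
distinct $i,j,l$, give $\varepsilon_{ij}\varepsilon_{jl}=\varepsilon_{il}$.
Hence $\varepsilon_{ij}=\pm1$ and $c\in\CC((\lambda))$.

Now $\tau$ multiplies $k_{12}\wedge k_{34}\wedge k_{13}\wedge k_{24}$ by
\[
-\varepsilon_{12}\varepsilon_{24}\varepsilon_{13}\varepsilon_{34}
=-\varepsilon_{14}^2=-1 .
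\]
So the span of these four vectors, as a space over $\CC((\lambda))$, has Gram
determinant $\lambda c^4$ up to squares. It is therefore odd. This span is the
sum of the spaces $\fk_{\Sigma_0}^{0,\mu}$ with $\mu=4\theta^2$, $4\eta^2$,
$(\theta-\eta)^2$. One of them must be odd.

\emph{Step 3: the contradiction.} By Steps 1 and 2 there is a simple cycle
\[
\Sigma_0,\ (\kappa_0,\mu_0),\ \Sigma_1,\ \dots,\ \Sigma_s,\ (\kappa_s,\mu_s),
\ \Sigma_0\qquad(s\ge1).
\]
By $(*)$, the ratio $\mu_{j-1}/\mu_j$ depends only on the canonical coordinates
of $\Sigma_j$, and $\mu_s/\mu_0$ only on those of $\Sigma_0$. The product of all
these ratios is $1$. Hence $\mu_s/\mu_0$ is constant.

If $\kappa_0\neq\kappa_s$, this is impossible, because the values of
$(I_2,I_3,I_4)$ at the two points can be rescaled independently within $\cL$.
If $\kappa_0=\kappa_s\ne0$, the $\rho_i$ at this point are generic with zero
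sum, and distinct squares $(\rho_i-\rho_j)^2$ are not proportional. If
$\kappa_0=\kappa_s=0$, no two of $4\theta^2$, $4\eta^2$, $(\theta\pm\eta)^2$ are
proportional.
\end{proof}

\section{Examples}

A direct sum of semisimple trios is semisimple. To complete the proof of
Theorem \ref{th3} it is thus enough to realize each label by a trio with one
block. All the examples come from one construction. We make no claim that the
associated hierarchies are new.

Let $\fs$ be simple, with $\fq$, $B$, $r$ as in the Introduction, and put
$M=|\Delta|/(n-1)$. Fix coprime polynomials $a(z)$, $b(z)$ of degree $d$ and put
$p=a-\lambda b$. If $n=3$, put $c=1$. If $n=2$, put
$c=\prod_{j=1}^{d+2}(z-c_j)$ with distinct $c_j$, and fix Borel subalgebras
$\fb_j$ with nilradicals $\fn_j$.

\begin{proposition}\label{constr}
Let $\cU=U_0+W\subset\fq[z]$ be an affine space of dimension $m=dM$ with the
following properties.
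\begin{enumerate}
\item[(i)] If $n=3$, then $\deg[U,w]<d$ and $\deg(\ad_U^2|_\fk)\le d$ for all
$U\in\cU$, $w\in W$. If $n=2$, then $\deg U\le d$ and $U(c_j)\in\fb_j$ for all
$U\in\cU$, and $W$ contains every $v$ with $\deg v\le d$ and all
$v(c_j)\in\fn_j$.
\item[(ii)] For generic $\lambda$ the form
$q_\lambda(w)=\sum_{p=0}\Res B(w,w)\,dz/(cp)$ on $W$ has rank at most $d(M-r)$.
\item[(iii)] The polynomial $\disc U(z)$, of degree at most $m$, has $m$
functionally independent zeros $z_i$.
\end{enumerate}
Then $\cU$ carries a semisimple trio with one block, labelled $(\Delta,d)$.
\end{proposition}
\begin{proof}
For generic $\lambda$ let $y_1,\dots,y_d$ be the zeros of $p$. Map $\cU$ to
$\fs^d$, and define a form on $\fs^d$, by
\[
U\mapsto\big(b(y_k)^{-1/(n-1)}\,U(y_k)\big)_k,\qquad
B_\lambda=\bigoplus_k\frac{b(y_k)^{4-n}}{c(y_k)p'(y_k)}\,B .
\]
The pull-back of $B_\lambda$ to $W$ is $q_\lambda$.

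Let $U$ be generic and suppose that $[U,w]$ vanishes at all $y_k$. We claim that
$w=0$. First, $[U,w]=0$. For $n=3$ this follows from the degree bound. For
$n=2$, the polynomial $[U,w]/p$ lies in $W$ by (i), and the derivative of
$\disc U$ along it is zero. So it vanishes by (iii). Now
\[
\d_w\disc U=\sum_\alpha\alpha(w)\prod_{\beta\ne\alpha}\beta(U).
\]
This vanishes at each $z_i$, since two opposite roots tend to zero there and the
$\alpha(w)$ stay bounded. By (iii), $w=0$.

Thus $\cU$ embeds as an admissible subspace, and Theorem \ref{th2} gives a pair
$(P_\lambda,R_n)$ for generic $\lambda$. To find its dependence on $\lambda$,
put
\[
S_j(f)=\sum_{p=0}\Res\frac{f\,dz}{b^jp}.
\]
If $f$ is a polynomial of degree at most $(j+1)d-2$, this is minus the sum of
the residues at the zeros of $b$. Near those points
$1/p=\sum_k\lambda^kb^k/a^{k+1}$. So $S_j(f)$ is a polynomial in $\lambda$ of
degree less than $j$.

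For $n=2$, formula \eqref{L} gives
$g_\lambda(\omega w,\omega w')=\langle Lw,Lw'\rangle$. Hence
\begin{gather*}
\omega(w,w')=S_1\big(B([U,w],w')/c\big),\\
g_\lambda(\omega w,\omega w')=S_2\big(B([U,w],[U,w'])/c\big).
\end{gather*}
Both quotients are polynomials, because $B(\fn_j,\fb_j)=0$. For $n=3$, identify
the polynomials $\chi\in\fk[z]$ of degree less than $d$ with $\fk^d$ by
$\chi\mapsto(\chi(y_k)/b(y_k))_k$. Then $\psi(w)=[U,w]$ and
\[
\langle\chi,\chi'\rangle=S_1\big(B(\chi,\chi')\big),\qquad
\langle\psi g_\lambda\psi^T\chi,\chi'\rangle
=-S_2\big(B(\ad_U^2\chi,\chi')\big).
\]
All the degree bounds hold by (i). So $R_n$ is independent of $\lambda$, and
$g_\lambda$ is linear in $\lambda$. By Lemma \ref{first}(b),
$P_\lambda=Q-\lambda P$ is linear in $\lambda$ too, and we have a trio.

By \eqref{char}, $\det g_\lambda$ vanishes at the $m$ independent values
$a(z_i)/b(z_i)$. So the trio is semisimple. Its only block is the $z$-line with
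the map $\lambda=a/b$.
\end{proof}

In the examples below $B(X,Y)=\frac12\tr XY$.

\subsection{Case $R_3$: type $(A_1,d)$}

Let $m=d$ and $0\le k\le m$. Take $\fk$ diagonal and
\[
U=\begin{pmatrix}0&U_1(z)\\U_2(z)&0\end{pmatrix},
\]
with $U_1$, $U_2$ arbitrary monic polynomials of degrees $k$, $m-k$. Then
\[
[U,w]=(U_1w_2-U_2w_1)\diag(1,-1),\qquad \ad_U^2|_\fk=4U_1U_2=-\disc U .
\]
This gives (i) and (iii). Since $\deg w_1w_2\le m-2$, we have $q_\lambda=0$.
Formula \eqref{metric} and the residue theorem give
\[
g_\lambda^{-1}=\sum_i\frac{\prod_{j\ne i}(z_i-z_j)}{4p(z_i)}\,\dd z_i^2 .
\]
For $k=0$ the operator $R_3$ is constant, and we recover coupled KdV structures
of Antonowicz and Fordy \cite{AF}; compare \cite{BKM}. For $0<k<m$ the
first-order pencil is the same, but $\det\psi$ is a multiple of the resultant of
$U_1$ and $U_2$. So there are one-block trios with non-constant $R_3$ for every
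$m\ge2$. For $m=2$, $k=1$ and $a,b$ spanning the same plane as $z^2,1$, we get
the example in \cite[\S4.6]{LSV}, up to normalization.

\subsection{Case $R_3$: type $(A_2,1)$}

Let $\fq$ consist of the traceless matrices that are symmetric about the
antidiagonal, and take
\[
U=\begin{pmatrix}u^1&0&1\\u^2&-2u^1&0\\u^3+z&u^2&u^1\end{pmatrix}.
\]
The matrix $E_{31}$ commutes with $W$ and $\ad_{E_{31}}^2\fk=0$, which gives
(i). The form $B(\dd U,\dd U)=3(\dd u^1)^2$ has rank one, which gives (ii).
With $s=\rho+2u^1$, the equation $\det(\rho-U)=0$ reads
\[
z=(s-3u^1)^2-u^3-(u^2)^2/s .
\]
The $z_i$ are the three critical values of this function of $s$. They are
independent, because its derivatives in $u$ span the same space as $1,s,1/s$.

Taking $z$ itself as the parameter $\lambda$, Theorem \ref{th2} gives the
three-component trio
\begin{gather*}
g=\begin{pmatrix}0&\frac1{3u^2}&0\\[2pt]\frac1{3u^2}&0&0\\0&0&4\end{pmatrix},
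\qquad
h=\begin{pmatrix}\frac13&\frac{9(u^1)^2-u^3}{3u^2}&-2u^1\\[2pt]
\frac{9(u^1)^2-u^3}{3u^2}&6u^1&-3u^2\\[2pt]-2u^1&-3u^2&-4u^3\end{pmatrix},\\
\ell^{-1}=(\dd u^3)^2+6\,\dd u^2\,(u^2\dd u^1-u^1\dd u^2).
\end{gather*}
Another admissible subspace of the same $\fq$ is formed by the traceless parts
of the matrices with rows $(0,1,0)$, $(u^2,u^1,1)$, $(u^3,u^2,0)$. For it,
Theorem \ref{th2} gives the pair of the WDVV equation found in \cite{FGMN}, up
to constant factors.

\subsection{Case $R_3$: type $(A_2,2)$}\label{cubic}

Take $U=u+z(E_0+eE_1)$. Here $u$ is a symmetric traceless $3\times3$ matrix,
$e\in\CC$, and $E_0,E_1$ is a basis of the traceless diagonal matrices. Then
$m=6$, and (i) holds because diagonal matrices commute. The constant term of
$B(\dd U,\dd U)$ does not contribute to $q_\lambda$, and the other terms are
divisible by $\dd e$. So $q_\lambda$ has rank at most two.

For (iii) we may rescale $U$ freely. With $l_i=\rho-U_{ii}(z)$,
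\begin{align*}
\det(\rho-U)&=\rho^3-I_2(z)\rho-I_3(z)\\
&=l_1l_2l_3-u_{23}^2l_1-u_{13}^2l_2-u_{12}^2l_3-2u_{12}u_{13}u_{23}.
\end{align*}
The $l_i$ can be chosen to give generic terms of degrees $3$ and $2$ in
$(\rho,z)$. They are then linearly independent, so the $u_{jk}$ give generic
terms of lower degree. Hence $I_2$, $I_3$ are generic polynomials of degrees
$2$, $3$.

Finally, the map $(I_2,I_3)\mapsto4I_2^3-27I_3^2$ from $\CC^7$ to $\CC^7$ is
dominant. Indeed, a vector in the kernel of its differential satisfies
$2I_2^2\dot I_2=9I_3\dot I_3$. For coprime $I_2,I_3$ the quartic $I_2^2$ then
divides $\dot I_3$, so the vector is zero.

\subsection{Case $R_3$: type $(B_2,1)$}

In $\mathfrak{sp}_4$, with block-diagonal $\fk=\mathfrak{gl}_2$, take
\[
U=\begin{pmatrix}0&u+zE\\E&0\end{pmatrix},\qquad u=u^T,\quad E=\diag(1,e).
\]
Then $m=4$. Condition (i) holds because $E$ commutes with $\dd E$ and
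$\ad_U^2|_\fk$ is bilinear in the two blocks of $U$. The form
$B(\dd U,\dd U)=\dd e\,(\dd u_{22}+z\,\dd e)$ has rank two.

Put $X=u_{11}+z$, $Y=e(u_{22}+ez)$ and $K=eu_{12}^2$. Up to a constant,
\[
\disc U=(XY-K)\big((X-Y)^2+4K\big).
\]
Two generic quadratics can be rescaled to $F_1$, $F_2$ so that $4F_1+F_2$ is a
square $(X+Y)^2$. Choose the constant $K$ so that $F_2-4K$ is a square
$(X-Y)^2$. Then $F_1$ and $F_2$ are the two factors above, and a common
rescaling makes $X$ monic. This proves (iii).

\subsection{Case $R_2$: types $(A_1,d)$ and $(A_2,1)$}

Let $V$ be the space of all $U\in\fs[z]$ with $\deg U\le d$ and
$U(c_j)\in\fb_j$. These are parabolic Higgs fields on the line. In both cases a
count of conditions gives $\dim V\ge m+1$. We choose the $\fb_j$ so that no
non-zero $U\in V$ is nilpotent for all $z$. This is the very stability
condition of \cite{La}.

For $\mathfrak{sl}_2$, generic $\fb_j$ will do. A nilpotent $U$ has the form
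$f\,(v_1,v_2)^T(-v_2,v_1)$, where $v_1,v_2$ are coprime, $\deg v=k$ and
$\deg f\le d-2k$. So at least $2k+2$ of the $\fb_j$ are the stabilizers of the
lines $\CC v(c_j)$. But $v$ has only $2k+1$ parameters up to scale.

For $\mathfrak{sl}_3$ and $d=1$, let $\beta_1,\beta_2,\beta_3$ be the cube roots
of $-1$. The matrix
\[
N=\begin{pmatrix}0&1&\beta_1\\\beta_2&0&1\\1&\beta_3&0\end{pmatrix}
\]
is regular nilpotent. Let $\fb_1$, $\fb_2$ be upper and lower triangular, and
let $\fb_3$ contain $N$. The kernel of $N$ is spanned by
$(1,\beta_1\beta_2,-\beta_2)^T$, so $\fb_3=\fn_3^\perp$ contains no non-zero
diagonal matrix. Hence the elements of $\fn_3$ with zero diagonal are the
multiples of $N$. A non-zero nilpotent $U\in V$ would have $U(c_j)\in\fn_j$, so
its values would span the same plane as the triangular parts $N_\pm$ of $N$.
This is impossible, since $\det(N_++tN_-)=t-t^2$.

With these choices, the basic invariants define a weighted homogeneous map
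$V\to\bigoplus_j\CC[z]_{\le dk_j}=\CC^{m+1}$ whose zero fibre is a point. So
$\dim V=m+1$ and the map is onto. It follows that $\disc U$ is a generic
polynomial of degree $m$; for $A_2$ we use the last step of Section
\ref{cubic}. It also follows that the classes $\bar U_j\in\fb_j/\fn_j$ of the
$U(c_j)$ are independent.

By the residue theorem,
\[
q_\lambda(w)=-\sum_j\frac{B(\bar w_j,\bar w_j)}{c'(c_j)p(c_j)} .
\]
Choose $t_j\in\fb_j/\fn_j$, not all zero, such that
$\sum_jc'(c_j)p(c_j)B(t_j,t_j)=0$ for all $\lambda$. This is possible, as these
are two homogeneous equations in $r(d+2)\ge3$ unknowns. Put
\[
\cU=\Big\{U\in V:\ \sum_jB(t_j,\bar U_j)=1\Big\}.
\]
The linear function defining $\cU$ is null for the dual of $q_\lambda$. So
$q_\lambda$ has rank $r(d+2)-2=d(M-r)$ on $W$. Conditions (i)--(iii) hold, and
the proof of Theorem \ref{th3} is complete.

\section{Appendix: central invariants}

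Central invariants are preserved by Miura transformations and vanish for a
pencil of hydrodynamic type \cite{DLZ1}. In the normalization of \cite{LSV},
those of $Q+\epsilon^{n-1}R_n-\lambda P$ are, in canonical coordinates,
\[
s_i=\frac1{(f^i)^2}\sum_{j\ne i}\frac{(\ell^{ij})^2}{f^j(\lambda^j-\lambda^i)}
\quad(n=2),\qquad s_i=\frac{\ell^{ii}}{(f^i)^2}\quad(n=3).
\]
Dubrovin, Liu and Zhang \cite{DLZ2} found that the central invariants of the
Drinfeld--Sokolov pencils are proportional to squared lengths of coroots.
Theorem \ref{th4} is the counterpart of their formula for trios.

\begin{proof}[Proof of Theorem \ref{th4}]
By Theorem \ref{th2}, the numbers
$(\alpha,\alpha)=-g_\lambda(\dd\alpha,\dd\alpha)$ are non-zero and independent
of $u$ for generic $\lambda$. They are thus non-zero algebraic functions of
$\lambda$ alone. Since $\lambda^i(u)$ is not constant, they have finite non-zero
limits as $\lambda\to\lambda^i$, for generic $u$.

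We compare this with \eqref{grad}. If $n=2$, then $\nu=\alpha_i$. This forces
$k=2$, and $(\alpha_i,\alpha_i)$ tends to $f^i/(4\gamma)$. If $n=3$, then
$\nu=-\alpha_i^2$ and $g_\lambda(\dd\nu,\dd\nu)=4\nu(\alpha_i,\alpha_i)$. This
forces $k=1$, and $(\alpha_i,\alpha_i)$ tends to $-f^i/(4\gamma)$.

On the other hand, expanding $\det(h-\lambda g-\nu\ell)=0$ at
$(\nu,\lambda)=(0,\lambda^i)$ gives
\[
\lambda=\lambda^i+(-1)^nf^is_i\,\nu^{n-1}+O(\nu^n).
\]
By \eqref{Lambda}, $\gamma=(-1)^nf^is_i$. In both cases, therefore,
$4s_i(\alpha_i,\alpha_i)=1$ at $\lambda=\lambda^i$.
\end{proof}

The trio $(Q,P,R_n)$ is semisimple as well, so the dual pencil
$P+\epsilon^{n-1}R_n-\lambda Q$ is never Miura-trivial either.

\end{document}
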